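\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Exact I/O Lower Bounds\\for the Hourglass of Modified Gram-Schmidt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Modified Gram-Schmidt algorithm (MGS) alternates reductions and broadcasts along each column of an $M\times N$ matrix. Eyraud-Dubois, Iooss, Langou and Rastello used this ``hourglass'' to determine, up to a constant factor, how many loads it needs with a fast memory of size $S$.

We find the exact number when the memory holds a whole number $b+1\ge3$ of columns and two scalars: it is $M(1+\sum_{j<N}\lceil j/b\rceil)$, for all $M$ and $N$, with or without recomputation. This gives the optimal leading term whenever $S\gg M$. For small memories, the leading term is $MN^2/2$ up to the sharp threshold $S=4M/3$. We also show that an additional fraction of a column does not change the leading term unless this fraction is $1-O(1/b)$. Further bounds follow for Householder QR and Hessenberg reduction.
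\end{abstract}

\section{Introduction}

The I/O complexity $Q$ of a program is the least amount of data that a valid schedule must bring into a fast memory of size $S$. A lower bound on $Q$ certifies that a schedule is optimal only if its constant is right. Such constants are known for matrix multiplication~\cite{smith} and for some symmetric kernels~\cite{beaumont}.

For MGS on an $M\times N$ matrix, the best lower bounds we know of are those of Eyraud-Dubois, Iooss, Langou and Rastello~\cite[Theorem~5]{hourglass}. Assuming that no value is recomputed, they prove
\[
Q\ge\frac{M^2N(N-1)}{8(S+M)},\qquad\text{and}\qquad Q\ge\frac{(M-S)N(N-1)}{4}\quad\text{if }S\le M .
\]
When $M\ll S\ll MN$, their tiled schedule performs about $M^2N^2/(2S)$ loads, four times the lower bound. Their proof bounds the size of each set in a partition of the dependence graph. We instead match the loads that a schedule saves with other loads that it must perform.

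\paragraph{Contributions} For an integer $b\ge1$, let
\[
F(b)=M\Bigl(1+\sum_{j=1}^{N-1}\lceil j/b\rceil\Bigr),\qquad\text{so that}\quad 0\le F(b)-\frac Mb\binom N2\le MN .
\]
All our lower bounds allow recomputation, and none of our schedules uses it.
\begin{itemize}
\item We prove that $Q=F(b)$ when $S=(b+1)M+2$ and $b\ge2$ (Theorem~\ref{thm:exact}). Hence $Q=(1+O(M/S))\sum_{p\ge0}(MN-pS)_+$ for all $S\ge3M+2$, where $x_+=\max(x,0)$ (Corollary~\ref{cor:large}).
\item We prove that $Q$ stays within $MN$ of $\frac Mb\binom N2$ for $(b+1)M+2\le S\le(b+2-140/b)M$. The term $140/b$ is optimal up to its constant (Theorem~\ref{thm:frac}).
\item We prove that $Q\sim MN^2/2$ for $S\le4M/3$ as $S,N\to\infty$, and that $4/3$ cannot be increased (Theorem~\ref{thm:small}). In particular, the exact formula does not extend to $b=1$.
\item We obtain the optimal leading term for Householder QR when $M\ll S\ll MN$, and a cubic bound for Hessenberg reduction when $S\ll N^2$.
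\end{itemize}
The leading constant for MGS remains open for the other bounded values of $S/M$; Section~\ref{sec:concl} lists them.

\paragraph{Outline} Section~\ref{sec:background} describes the model and Section~\ref{sec:queue} our main tool, a queue of tokens. Section~\ref{sec:exact} proves the exact formula, and Section~\ref{sec:frac} treats a fractional number of columns. Section~\ref{sec:new} covers the other memory sizes and kernels. Appendix~\ref{sec:upper} contains the schedules.

\section{Background - I/O complexity and the hourglass of MGS}
\label{sec:background}

\begin{figure}
\small
\begin{verbatim}
            for (k = 0; k < N; k++) {
              R[k][k] = 0;
              for (i = 0; i < M; i++)
SR[k,k,i]:      R[k][k] += A[i][k] * A[i][k];
              R[k][k] = sqrt(R[k][k]);
              for (i = 0; i < M; i++)
                A[i][k] /= R[k][k];
              for (j = k+1; j < N; j++) {
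                R[k][j] = 0;
                for (i = 0; i < M; i++)
SR[k,j,i]:        R[k][j] += A[i][k] * A[i][j];
                for (i = 0; i < M; i++)
SU[k,j,i]:        A[i][j] -= A[i][k] * R[k][j];
            } }
\end{verbatim}
\caption{MGS, written in place, with $M\ge N\ge2$. Its dependence graph is the one studied in~\cite{hourglass}.}
\label{fig:mgs}
\end{figure}

\paragraph{Pebble game} We use the red-white pebble game~\cite{olivry,hourglass}, with recomputation added as in~\cite{hongkung}. The nodes are the input entries of $A$ and the statement instances of Figure~\ref{fig:mgs}, and the edges are the flow dependencies. Initially the inputs are white and no node is red. At most $S$ nodes may be red at once. A \emph{Load} makes a white node red, and a \emph{Spill} removes a red pebble. A \emph{Compute} makes a non-input node red and white, provided that all its predecessors are red; it may be repeated. Initializations to zero are such Compute moves. All nodes must end up white. As in~\cite{hourglass}, $Q$ is the minimum number of Loads, and stores are not counted. A lower bound on $Q$ thus also bounds loads plus stores.

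Fix an optimal game. The state at time $t$ is the state after move $t$. We identify each instance with the time of its \emph{first} computation. These times respect the dependencies.

\paragraph{Cells} The \emph{cell} $(i,j)$ is the path formed by the successive values of $A[i][j]$. It is \emph{present} if one of its nodes is red. Cells are disjoint, so at most $S$ are present. Computing a node of a cell requires the previous node of that cell to be red. Therefore \emph{an absent cell can only become present through a Load}, even with recomputation. The instances $SR[k,j,i]$ and $SU[k,j,i]$ \emph{use} the cells $(i,k)$ and $(i,j)$, which are present at those times.

\paragraph{Barriers} The neck of the hourglass is the end of a reduction. For $k\le j$, the \emph{barrier} $t(k,j)$ is the last of the instances $SR[k,j,\cdot]$. For $k<j$ and every row $i$,
\begin{equation}\label{eq:dep}
t(k,k)<SR[k,j,i]\le t(k,j)<SU[k,j,i]<SR[k+1,j,i].
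\end{equation}
So all cells of columns $j$, $k$ and $k+1$ are used in $(t(k,j),t(k+1,j)]$. At a barrier, the last two partial sums are red, so at most $S-2$ cells are present. Sections~\ref{sec:exact} and~\ref{sec:frac} use only these facts. Their bounds remain valid if the terms of each sum are accumulated in any order.

\section{The token queue}
\label{sec:queue}

\subsection{Intuition of the token queue}

Suppose that a cell of column $j$ stays in memory while that column is orthogonalized against many earlier columns. This saves a load. However, it also takes a slot away from the earlier columns, so one of their cells must be reloaded. The difficulty is that several columns may benefit from the same reload. We therefore issue a token for each saved load, and let each reload pay for the oldest unpaid token. A token with many others ahead of it was issued when little room was left for the earlier columns, so many reloads are about to occur.

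\subsection{Token queue - formal definition}

Tokens enter a first-in first-out queue. Some moves are declared to be \emph{services}. Each service removes the oldest token of the queue, if there is one, and that token is \emph{served}. A token may also be \emph{withdrawn}, at a move that is not a service. We use one property:
\begin{itemize}
\item[$(*)$] If a token is in the queue at time $t$ and at every service in $(t,t']$, and none of these services removes it, then they remove distinct older tokens, all of which were in the queue at time $t$.
\end{itemize}

\paragraph{Stays} The following notions are not needed in Section~\ref{sec:exact}. Right after $t(j,j)$, insert fictitious moves that remove the present cells of column $j$ one by one, and then bring them back. At the end of the game, remove all cells one by one. A \emph{stay} is a maximal time interval during which a given cell is present, and its first move is an \emph{arrival}. There are at most $Q+MN$ stays.

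A stay of a cell $(i,j)$ is \emph{finished} if it starts after $t(j,j)$, and \emph{active} otherwise. A present cell has the type of its current stay. For $k<j$, the instances $SR[k,j,i]$ and $SU[k,j,i]$ use the finished cell $(i,k)$ and the active cell $(i,j)$.

\begin{lemma}[Memory behind an unserved token]\label{lem:queue}
Let the services be the arrivals of finished cells. Suppose that the tokens in the queue are always held by distinct present active cells. Let a token and $t\le t'$ be as in $(*)$. Then the following two sets have total size at most $S$: the finished cells present at some time of $[t,t']$, and the active cells present at $t$ that do not hold, at $t$, a token served in $(t,t']$.
\end{lemma}
\begin{proof}
Each cell of the first set is present at $t$ or arrives through a service. By $(*)$, these services correspond to distinct active cells that are present at $t$ and outside the second set.
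\end{proof}

\section{Lower bound proof using the token queue}
\label{sec:exact}

Let $b\ge2$ and $S\le(b+1)M+2$. At most $(b+1)M$ cells are then present at any barrier. A \emph{load of column $j$} is a Load on a node of one of its cells.

\subsection{Part 1 - Decomposition of the loads}

The \emph{marks} of a column $j\ge1$ are the $\lceil j/b\rceil$ barriers $t(k,j)$ with $k<j$ and $k$ a multiple of $b$. Column $0$ has the single mark $t(0,0)$. A \emph{window} is an interval $(t(k,j),t(k+b,j)]$ between consecutive marks; note that $k+b<j$. The loads of a column are of three kinds:
\begin{itemize}
\item those before its first mark, of which there are at least $M$;
\item those in its windows;
\item those after its last mark, which we declare to be the services.
\end{itemize}

Consider a window $(t(k,j),t(k+b,j)]$. Let it contain $\lambda$ loads of column $j$, of which $\mu$ come after $t(k+b-1,j)$. If $w=M-\lambda$ is positive, the window issues tokens $z=1,\dots,w$, in this order, at the barrier
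\[
s=\max(t(k,j),t^*),\qquad\text{where}\quad t^*=\max_{k<j'\le k+b}t(k,j').
\]
The \emph{deadline} $e_z$ of token $z$ is the $(M-\mu-w+z)$-th of the instances $SR[k+b,j,\cdot]$ in time order. This rank lies in $[1,M]$ because $w\le M-\mu$. By~\eqref{eq:dep}, $t^*<t(k+b,k+b)<e_z$, so $s<e_z$.

A token still in the queue at its deadline is withdrawn. We call token $z$ \emph{live} during $[s,e_z)$, whether or not it has been served. Tokens of different windows of a column are never live together. We show that every token is served.

\subsection{Part 2 - Bound on the number of live tokens}

\begin{lemma}\label{lem:live}
At any time, a column has at most as many live tokens as present cells.
\end{lemma}
\begin{proof}
Suppose that $n\ge1$ tokens of the above window are live at time $t$.

If $t\le t(k+b-1,j)$, consider the cells of column $j$ that receive no load in the window. There are at least $w\ge n$ of them. Each is used after $t$ by an instance $SR[k+b,j,\cdot]$, so it is present at $t$.

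If $t>t(k+b-1,j)$, then $t<e_{w-n+1}$, so at least $\mu+n$ instances $SR[k+b,j,\cdot]$ come after $t$. At most $\mu$ of their cells in column $j$ are loaded in the rest of the window. The others are present at $t$.
\end{proof}

\subsection{Part 3 - Bound on the number of services}

\begin{lemma}\label{lem:served}
Every token is served.
\end{lemma}
\begin{proof}
Let $D$ be the set of the $(b+1)M$ cells of columns $k,\dots,k+b$. The last mark of each of these columns is at most $t^*\le s$. So they have no live token at time $s$, and each of their later loads is a service.

At time $s$, let $x$ cells of column $j$, $y$ cells of $D$ and $o$ other cells be present. Then $x+y+o\le(b+1)M$. By Lemma~\ref{lem:live}, at most $o+z-1$ tokens are ahead of token $z$. By $(*)$, it suffices to find $o+z$ services in $(s,e_z]$.

\emph{Case $s=t(k,j)$.} The $M-x$ absent cells of column $j$ are loaded before $t(k+1,j)$. Since $b\ge2$, these loads are not among the $\mu$ last ones. Hence $\lambda\ge M-x+\mu$, that is, $x\ge\mu+w$. In $(s,e_z]$, all of columns $k,\dots,k+b-1$ are used, as well as $M-\mu-w+z$ cells of column $k+b$. The number of services is thus at least
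\[
(b+1)M-\mu-w+z-y\ \ge\ o+x-\mu-w+z\ \ge\ o+z .
\]

\emph{Case $s=t(k,j^*)$ with $k<j^*\le k+b$.} The instances $SU[l,j^*,\cdot]$ with $k\le l<j^*$, and $SR[l,l,\cdot]$ with $j^*\le l\le k+b$, use all of $D$. By~\eqref{eq:dep}, they lie in $(s,t(k+b,k+b)]\subset(s,e_z]$. So there are at least $(b+1)M-y\ge o+x$ services. All $w$ tokens are live at $s$, so $x\ge w\ge z$ by Lemma~\ref{lem:live}.
\end{proof}

\subsection{Part 4 - The exact formula}

\begin{theorem}[Exact I/O complexity of MGS]\label{thm:exact}
Let $b\ge2$ be an integer. If $S\le(b+1)M+2$, then
\[
Q\ \ge\ F(b)=M\Bigl(1+\sum_{j=1}^{N-1}\lceil j/b\rceil\Bigr).
\]
Equality holds when $S=(b+1)M+2$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:served}, there are at least $\sum(M-\lambda)_+$ services, where the sum runs over all windows. Adding the other two kinds of loads gives
\[
Q\ge MN+M\cdot\#\{\text{windows}\}=MN+M\sum_{j=1}^{N-1}(\lceil j/b\rceil-1)=F(b).
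\]
Appendix~\ref{app:panel} gives a schedule with exactly $F(b)$ loads.
\end{proof}

\section{Lower bound proof for a fractional number of columns}
\label{sec:frac}

We now show that the bound survives, up to $O(MN)$, when almost a whole column of memory is added. Let
\[
b>140,\quad \eta=70/b,\quad \varepsilon=20/b,\quad h=\lfloor b/4\rfloor,\quad S\le(b+2-2\eta)M .
\]
The \emph{mass} $\|X\|$ of a set of cells or stays is its size divided by $M$. Let $u(t)$ and $v(t)$ be the masses of the present active and finished cells, so $u+v\le b+2-2\eta$. A \emph{task} is a pair $(k,j)$ with $k<j$, and there are $T=\binom N2$ tasks. In this section, the barriers of column $j$ are only the $t(k,j)$ with $k<j$.

\subsection{Part 1 - Charging the tasks to the stays}

In Part 3, we will discard $Z$ tasks and assign each other task to one of the statements $SR$ and $SU$. Nothing before then depends on this choice.

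For an active stay $s$ of cell $(i,j)$, let $n(s)$ count the tasks $(k,j)$ whose assigned instance, $SR[k,j,i]$ or $SU[k,j,i]$, lies in $s$. Then $\sum_s n(s)=M(T-Z)$. If $s$ contains $\beta$ barriers of column $j$, it meets at most $\beta+2$ consecutive tasks, so $n(s)\le\beta+2$.

Give each active stay $s$ the charge $n(s)$, and each finished stay the charge $0$. When $\beta\ge1$, exactly $(\beta-1)M$ instances $SR[k,j,i']$ lie after the first barrier of $s$ and no later than the last one. They use distinct finished cells $(i',k)$. For each of them, if the finished stay being used started after $s$ did, transfer a charge $1/M$ from $s$ to that stay. Let $c$ denote the final charges. With $u$ and $v$ evaluated at the start of the stay,
\begin{equation}\label{eq:charge}
c(s)\le\min(n(s),v+3)\ \text{ if $s$ is active},\qquad c(s)\le u\ \text{ if $s$ is finished}.
\end{equation}
Indeed, at most $vM$ of the finished stays used by $s$ started before it. Conversely, among the stays of a finished cell $(i,k)$, only the one containing $SR[k,j,i]$ receives charge from column $j$. It receives at most the mass of column $j$ present at its start.

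The \emph{excess} of a stay is $(c(s)-b)/M$. The total excess is
\begin{equation}\label{eq:excess}
E=T-Z-\frac bM\,\#\{\text{stays}\}.
\end{equation}
Our goal is to prove $E+Z\le0$.

\subsection{Part 2 - Bound on the excess of the finished stays}

Partition time into \emph{F-epochs}, starting a new one at every $(\lfloor\eta M\rfloor+1)$-th arrival or departure of a finished cell. Let $V$ be the set of finished cells present at some time of a given F-epoch. Define \emph{A-epochs} and their sets $W$ in the same way, with active cells. At each time of the corresponding epoch, $\|V\|\le v+\eta$ and $\|W\|\le u+\eta$. Hence
\begin{equation}\label{eq:epoch}
\|V\|+u\le b+2-\eta,\qquad \|W\|+v\le b+2-\eta .
\end{equation}

An F-epoch is \emph{critical} if $v>b-3$ at some time in it, and an A-epoch is critical if $u>b$ at some time in it. Let $K_F$ and $K_A$ be their numbers. By~\eqref{eq:charge}, an active stay with positive excess starts in a critical F-epoch, and a finished one in a critical A-epoch.

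Throughout a critical F-epoch, $v>b-4$. Such an epoch is not the last one, so it accounts for more than $\eta M$ changes of $v$, including the one that ends it. Since $v$ starts and ends at $0$, it crosses each level equally often in both directions. The same reasoning applies to $u$. We obtain:
\begin{itemize}
\item[(F)] at least $\eta MK_F/2$ finished stays start with $v>b-4$, hence with $u<6$ and $c<6$;
\item[(A)] at least $\eta MK_A/2$ active stays start with $u>b-1$, hence with $v<3$ and $c<6$.
\end{itemize}

\begin{lemma}\label{lem:finished}
The finished stays have total excess at most $12K_A-\eta(b-6)K_F/2$.
\end{lemma}
\begin{proof}
In a critical A-epoch, \eqref{eq:epoch} gives $b<\|W\|\le b+2$ and $v<2$. The stays in (F) therefore start outside these epochs, and they give the second term. It remains to bound by $12$ the excess of the finished stays that start in one critical A-epoch. We consider only those stays.

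Let $w_j$ be the mass of column $j$ in $W$. The stays of one finished cell have total charge at most $\sum_jw_j\le b+2$, hence total excess at most $2/M$. So the cells present at the last time of the epoch contribute at most $4$. The other cells of column $k$ contribute at most $(\omega_k-b)_+\le2$, where $\omega_k$ is the sum of $w_j$ over the $j>k$ having an instance $SR[k,j,\cdot]$ in the epoch. Let $n$ be the number of whole columns in $W$.

\emph{Case $n\le b$.} The other columns have total mass $\pi=\|W\|-n>0$. Each has at most one barrier in the epoch, so it appears in at most two sums $\omega_k$. If $\pi_k\le\pi$ is their contribution to $\omega_k$, then $\sum_k\pi_k\le2\pi$. By convexity,
\[
(\omega_k-b)_+\le(n+\pi_k-b)_+\le\frac{\pi_k}{\pi}(n+\pi-b)\le\frac{2\pi_k}{\pi}.
\]
The total excess is at most $4+4$.

\emph{Case $n\ge b+1$.} Now $v\le1-\eta$ throughout the epoch. Call a task $(k,j)$ \emph{inner} if its barrier and the next barrier of column $j$ both lie in the epoch. In that case $w_j=1$.

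Suppose that at least $b/2$ tasks $(k,\cdot)$ are inner. At the last of their barriers, a mass at least $\eta$ of column $k$ is absent. Each of these cells arrives later in the epoch for an update, and that stay receives nothing from the columns of these inner tasks. If it is the only stay of the cell, its excess is at most $(2-b/2)/M$. If the cell has several stays, their total excess is at most $(2-b)/M$. So column $k$ as a whole contributes at most $2-\eta b/2<0$.

For any other $k$, $\omega_k>b$ requires a contribution above $b/2$ from tasks that are not inner. Each column $j$ has at most two such tasks with an $SR$ instance in the epoch. This therefore happens for fewer than $4(b+2)/b<5$ values of $k$. The total excess is at most $4+4\cdot2$.
\end{proof}

\subsection{Part 3 - Bound on the excess of the active stays}

\begin{lemma}\label{lem:active}
The tasks can be assigned so that $Z\le8K_F$ and the active stays have total excess at most $25K_F-\eta(0.6b-6)K_A/2$.
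\end{lemma}
\begin{proof}
In a critical F-epoch, \eqref{eq:epoch} gives $\|V\|\le b+2$ and $u<5$. An active stay has excess at most $5/M$. So the stays present at the last time of a critical F-epoch contribute at most $25K_F$ in all. Any other active stay with positive excess lies inside a critical F-epoch. It has $n(s)\ge b+1$, and so contains at least $b-1$ barriers.

\emph{Visits.} A \emph{visit} is a column $j$ together with a critical F-epoch that contains at least $b-1$ of its barriers, say $t(k_1,j),\dots,t(k_2,j)$. The tasks of the visit are $(k_1,j),\dots,(k_2,j)$ and, when they exist, the \emph{leading} task $(k_1-1,j)$ and the \emph{trailing} task $(k_2+1,j)$. Columns $k_1,\dots,k_2$ are contained in $V$, so the visit has at most $b+2$ barriers and $b+4$ tasks. Each cell of column $j$ has at most one stay with positive excess inside the epoch. These stays therefore contribute at most $4$ per visit.

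An active stay is \emph{short} if it contains at most $b/2$ barriers of its column. Let $\Sigma$ be the mass of all short stays. A stay of $(i,j)$ is \emph{involved} in a visit of column $j$ if it contains $SR[k,j,i]$ or $SU[k,j,i]$ for a task $(k,j)$ of the visit. A visit is \emph{dirty} if its involved short stays have mass at least $\varepsilon$, and \emph{clean} otherwise.

A short stay meets at most $b/2+2<b-1$ consecutive tasks, so it is involved in at most two visits. The dirty visits thus contribute at most $4\cdot2\Sigma/\varepsilon=0.4b\,\Sigma$. We absorb this by adding $0.4b$ to the charge of every short stay. These charges remain at most $0.9b+2\le b$, and the stays in (A) keep a charge below $0.4b+6$. This yields the announced bound, provided that clean visits contribute no positive excess.

\emph{Clean visits.} Call a cell of column $j$ \emph{good} for a clean visit if none of its involved stays is short. Good cells have mass above $1-\varepsilon$. A good cell is absent at no more than one of any $h$ consecutive barriers of the visit, since otherwise it would have a short stay in between. So at one of these $h$ barriers, the absent mass of column $j$ is at most $\varepsilon+1/h\le25/b$. Call such a barrier \emph{full}.

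Put $\Delta=b+1-\|V\|$. If the other active columns have present mass $o$ at a full barrier, then \eqref{eq:epoch} gives
\begin{equation}\label{eq:delta}
\Delta\ge o+\eta-25/b>o+2\varepsilon .
\end{equation}
Column $k$ is \emph{missing} in the epoch if its cells outside $V$ have mass at least $\Delta/2$. Forbid $SR$ for a task $(k,j)$ if it is trailing in a clean visit in which column $k$ is missing. Forbid $SU$ if it is leading in such a visit. Assign each task to a statement that is not forbidden, and discard it if both are.

Only $SU$ instances of the leading task, and only $SR$ instances of the trailing task, can lie in the epoch. Suppose that a stay inside a clean visit had $n(s)\ge b+1$. Then $V$ would contain $b+1$ columns, except for a mass below $\Delta/2$ in each of at most two of them. This contradicts $\|V\|=b+1-\Delta$. So clean visits contribute no positive excess.

\emph{Discarded tasks.} Let $(k,j)$ be discarded. It is trailing in an epoch $P^-$ and leading in a later epoch $P^+$, and $t(k,j)$ is the only barrier of column $j$ between them. If $(i,k)\notin V(P^-)$, then $SR[k,j,i]$ lies strictly between the two epochs. If $(i,k)\notin V(P^+)$, then $SU[k,j,i]$ does. Let $\Delta^*=\max(\Delta(P^-),\Delta(P^+))$. A mass at least $\Delta^*/2-\varepsilon$ of column $j$ is thus good for the first visit and used by the task between the epochs.

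The stays containing these uses are not short. Since $2h-1<b/2$, each contains the last $h$ barriers of the first visit or the first $h$ barriers of the second. One of these two alternatives holds for a mass at least $(\Delta^*-2\varepsilon)/4$. Blame the task on the end of $P^-$ or on the start of $P^+$ accordingly.

Suppose that five tasks are blamed on the end of one epoch. They belong to five different columns. For each, choose a full barrier among its last $h$ barriers in the epoch, and consider the latest of the five. At that time each of the four other columns has present mass at least $(\Delta-2\varepsilon)/4$. So $o\ge\Delta-2\varepsilon$, contrary to~\eqref{eq:delta}. The start of an epoch is handled in the same way, with the first $h$ barriers and the earliest choice. Hence $Z\le8K_F$.
\end{proof}

\subsection{Part 4 - Adding the two bounds}

\begin{theorem}[Fractional number of columns]\label{thm:frac}
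For every integer $b\ge2$, if $S\le(b+2-140/b)M$, then
\[
Q\ \ge\ \frac Mb\binom N2-MN .
\]
For every $b\ge2$, this statement becomes false if $140$ is replaced by a constant smaller than $1$.
\end{theorem}
\begin{proof}
If $b\le140$, then $S\le(b+1)M$ and Theorem~\ref{thm:exact} applies. Otherwise, Lemmas~\ref{lem:finished} and~\ref{lem:active} give
\[
E+Z\le\Bigl(33-35\Bigl(1-\frac6b\Bigr)\Bigr)K_F+\Bigl(12-35\Bigl(0.6-\frac6b\Bigr)\Bigr)K_A\le0 .
\]
By~\eqref{eq:excess}, $MT\le b\,\#\{\text{stays}\}\le b(Q+MN)$. The last claim is proved in Appendix~\ref{app:panel}.
\end{proof}

\section{New lower bounds for other memory sizes and kernels}
\label{sec:new}

Figure~\ref{fig:recap} compares the leading terms.

\begin{figure}
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c|c}
Kernel & Range & Bound of~\cite{hourglass} & New bound\\\hline
MGS & $1\ll S\ll M$ & $\frac{MN^2}{4}$ & $\frac{MN^2}{2}$\\
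MGS & $S=(b+1)M+2$, $b\ge2$ & $\frac{MN^2}{8(b+2)}$ & $\frac{MN^2}{2b}$\\
MGS & $M\ll S\ll MN$ & $\frac{M^2N^2}{8S}$ & $\frac{M^2N^2}{2S}$\\
QR A2V & $M\ll S\ll MN$ & $\frac{(3M-N)N^2(M-N)^2}{24MS+24(M-N)^2}$ & $\frac{6M^2N^2-4MN^3+N^4}{12S}$\\
GEHD2 & $S\ll N^2$ & $\frac{N^4}{12(N+2S)}$ & $\frac{N^3}{3}$
\end{tabular}
\caption{Leading terms as $N\to\infty$, with $b$ fixed. The first four new bounds are matched by schedules.}
\label{fig:recap}
\end{figure}

\subsection{MGS - Large memories}

\begin{corollary}\label{cor:large}
Let $S\ge3M+2$ and $b=\lfloor(S-2)/M\rfloor-1$. Then
\[
F(b+1)\le Q\le F(b)\le(1+1/b)F(b+1).
\]
Moreover, uniformly in $N$,
\[
Q=(1+O(M/S))\sum_{p\ge0}(MN-pS)_+ .
\]
\end{corollary}
\begin{proof}
The first two inequalities follow from Theorem~\ref{thm:exact}. Let $G_a(x)=\sum_{p\ge0}(a-px)_+$. The function $G_a$ is nonincreasing. The function $xG_a(x)$ is continuous and nondecreasing, since its derivative is $(m+1)(a-mx)\ge0$, where $m=\lfloor a/x\rfloor$. The third inequality follows because $F(b)=M+G_{M(N-1)}(bM)$. Finally, $0\le G_{MN}(bM)-F(b)\le MN/b$ and $S/(bM)=1+O(1/b)$, which gives the last formula.
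\end{proof}

For $M\ll S\ll MN$, this gives $Q\sim M^2N^2/(2S)$. The tiled schedule of~\cite{demmel,hourglass} therefore has the optimal constant in that range.

\subsection{MGS - Small memories}

Here we use the fact that Figure~\ref{fig:mgs} accumulates each sum in increasing row order.

\begin{theorem}[Threshold at $4M/3$]\label{thm:small}
If $6\le S\le4M/3$, then
\[
M\binom N2-2MN\ \le\ Q\ \le\ \bigl(1+O(1/S+1/N)\bigr)\frac{MN^2}{2}.
\]
For each $\sigma>4/3$ there is $c_\sigma<1$ such that $Q\le(c_\sigma+o(1))MN^2/2$ when $S\ge\sigma M$ and $N\to\infty$. One can take $c_2=5/6$.
\end{theorem}
\begin{proof}
The upper bounds are in Appendix~\ref{app:small}. For the lower bound, let the services be the arrivals of finished cells. For $0\le k\le j-2$, cell $(i,j)$ issues a token at $SR[k,j,i]$. The token is withdrawn when the cell becomes absent, or at $SR[k+1,j,i]$.

Fix $j\ge2$. Let $\gamma_k(i)$ be the number of arrivals of $(i,j)$ between these two instances, plus $1$ if this token is served. Put $Y_k=\{i:\gamma_k(i)=0\}$ and $X_k=\{i:\gamma_k(i)\ge2\}$. We claim that $|Y_k|\le|X_{k-1}|$ for $1\le k\le j-2$.

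Assume $Y_k\ne\emptyset$, and let $i=\max Y_k$. Apply Lemma~\ref{lem:queue} to the token issued by $(i,j)$ at $t=SR[k,j,i]$, with $t'=SR[k+1,j,i]$. The lemma counts the following distinct cells:
\begin{itemize}
\item all of column $k$, used by $SR[k,j,r]$ for $r>i$ and by $SU[k,j,r]$ for $r\le i$;
\item the cells $(r,k+1)$ with $r\le i$, and the cells $(r,j)$ with $r\in Y_k$;
\item for $r>i$, the cell $(r,k-1)$ if $SU[k-1,j,r]>t$, and the cell $(r,j)$ if it is present without a token at $t$.
\end{itemize}
Let $B$ be the set of rows $r>i$ that give no cell in the last item. Then $2M+|Y_k|-|B|\le S$, so $|B|\ge2M/3+|Y_k|$.

Let $r\in B\setminus X_{k-1}$. Its update $SU[k-1,j,r]$ precedes $t$. At time $t$, the cell $(r,j)$ either still holds the token issued at $SR[k-1,j,r]$, or is absent. If it is absent, it arrives before $SR[k,j,r]$. Since $\gamma_{k-1}(r)\le1$, it then has no other arrival in that period and its token is never served. In both cases, the token is in the queue from $t(k-1,j)$ until the update, and is not served before $t$.

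Apply Lemma~\ref{lem:queue} again, from $t(k-1,j)$ to the last of these updates. It counts both $(r,k-1)$ and $(r,j)$ for each such $r$. Hence $|B\setminus X_{k-1}|\le S/2\le2M/3$, and the claim follows.

Summing, $\sum_{k,i}\gamma_k(i)\ge\sum_k(M+|X_k|-|Y_k|)\ge(j-2)M$. With the first arrival of each of its cells, column $j$ accounts for at least $(j-1)M$ stays. This also holds for $j<2$, and no stay is counted twice. Thus $Q+MN\ge M\binom N2-MN$.
\end{proof}

\subsection{Householder QR factorization}

Consider the A2V kernel (LAPACK's GEQR2), as coded in~\cite{hourglass}. Step $k$ computes the norm of the entries $A[i][k]$ with $i\ge k$, at a time that we call $t(k,k)$. It scales the $m_k=M-k-1$ entries below the diagonal into a reflector. For each of the $n_k=N-k-1$ columns $j>k$, instances $SR[k,j,i]$ with $i>k$ form a dot product with the reflector, and instances $SU[k,j,i]$ update the column. Cells and stays are defined as before. Put $H=\sum_{k=0}^{N-1}m_k^2n_k$.

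\begin{theorem}[Householder QR]\label{thm:hh}
For $M\ge N$, we have $Q\ge H/(S+2M)-MN$. If $M\ll S\ll MN$, then
\[
Q\sim\frac HS\sim\frac{6M^2N^2-4MN^3+N^4}{12S}.
\]
\end{theorem}
\begin{proof}
Let $k_0=0$. As long as possible, let $k_{p+1}\le N-1$ be the least index with $\sum_{k_p<k<k_{p+1}}m_k\ge S$. For $i,j>k_{p+1}$, consider the interval from $SR[k_p,j,i]$ to $SR[k_{p+1},j,i]$. It contains all instances $SR[k,j,\cdot]$ with $k_p<k<k_{p+1}$, which use at least $S$ finished cells.

If cell $(i,j)$ does not arrive in this interval, let it issue a token at the start, withdrawn at the end. By Lemma~\ref{lem:queue}, this token is served. Counting first arrivals too, there are at least $MN+\sum_{p\ge1}m_{k_p}n_{k_p}$ stays. So $Q\ge\sum_{p\ge0}m_{k_p}n_{k_p}-MN$.

The indices $k_p$ cut $\{0,\dots,N-1\}$ into blocks, each with $\sum m_k\le S+2M$. Since $m_kn_k$ is nonincreasing, $H\le(S+2M)\sum_{p\ge0}m_{k_p}n_{k_p}$. Appendix~\ref{app:hh} gives the matching upper bound.
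\end{proof}

For square matrices this is $N^4/(4S)$. There, the hourglass bound of~\cite{hourglass} vanishes, and the schedule of that paper performs about $N^4/(3S)$ loads.

\subsection{Hessenberg matrix reduction}

For GEHD2, as coded in~\cite{hourglass}, no queue is needed: a wavefront argument~\cite{elango} applied to cells suffices.

\begin{theorem}[Hessenberg reduction]
For GEHD2 on an $N\times N$ matrix, $Q\ge\sum_{m=2}^{N-2}(m^2-S)_+$. In particular, $Q\ge(1-o(1))N^3/3$ when $S\ll N^2$.
\end{theorem}
\begin{proof}
Iteration $j$, for $0\le j\le N-3$, derives a reflector $v$ from the norm of the entries of column $j$ below the diagonal. After the update from the right, $A[i][j+1]$ depends on all products $A[i][k]v_k$ with $k\ge j+2$. The norm of the next iteration depends on these entries for all $i\ge j+2$. So $(N-j-2)^2$ cells are used between the two norms, and at most $S$ of them are present at the first one. Sum over $0\le j\le N-4$.
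\end{proof}

\section{Related work}

\paragraph{Lower bounds for MGS and QR} The pebbling model goes back to Hong and Kung~\cite{hongkung}. They also used disjoint paths of the graph, as we use cells, to obtain bounds that hold under recomputation. Ballard et al.~\cite{ballard} proved bounds of order $MN^2/\sqrt S$ for Gram-Schmidt and QR, and Olivry et al.~\cite{olivry} automated the derivation of such bounds. The closest work is that of Eyraud-Dubois et al.~\cite{hourglass}, who identified the hourglass and found the order of $Q$ for MGS. Their pattern, expressed in~\eqref{eq:dep}, is the starting point of our proofs. Like theirs, our results concern a fixed dependence graph. They do not apply to other QR algorithms, such as the communication-avoiding ones of Demmel et al.~\cite{demmel}.

\paragraph{Related arguments} Tight leading constants are given in~\cite{smith} for matrix multiplication and in~\cite{beaumont} for symmetric kernels. The transfer of charges in Section~\ref{sec:frac} starts from a classical count for single-change covering designs, in which a pair is attributed to the member that entered last; see for instance~\cite{mcsorley}. The reason why direct Hessenberg reduction must reread its trailing matrix is well known, and Mohanty~\cite{mohanty} analyzes the resulting cubic cost of the standard schedules. Our schedules build on the column tiling of~\cite{demmel,hourglass} and on the usual fusion of an update with the next reduction, as in~\cite{vanzee}.

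\section{Conclusion}
\label{sec:concl}

We determined the exact number of loads of MGS when the memory holds $b+1\ge3$ columns and two scalars. We also found the leading term for $1\ll S\le4M/3$, for $S\gg M$, and for $(b+1)M+2\le S\le(b+2-140/b)M$. Recomputation changes none of these values.

These results suggest the formula $MN^2/(2\max(1,\lfloor S/M\rfloor-1))$ for every bounded ratio $S/M$. It is false for $4/3<S/M<3$, and just below each larger integer. We have not determined the leading constant in two cases. For $4/3<S/M<3$, it lies between $1/2$ and $1$, in units of $MN^2/2$. For $S/M$ strictly between $\max(b+1,b+2-140/b)$ and $b+2$, with $b\ge2$, it is known within a factor $1+1/b$ by Corollary~\ref{cor:large}.

\appendix
\section{Data movement upper bound - schedules}
\label{sec:upper}

\subsection{Panel schedules for MGS}
\label{app:panel}

\paragraph{Whole columns} Let $S=(b+1)M+2$. Phase $p=0,1,\dots$ treats the panel of columns $pb,\dots,pb+b-1$, truncated at $N-1$. It loads the panel and orthonormalizes it in memory. Then, for $j=N-1$ down to $(p+1)b$, it loads column $j$, orthogonalizes it against the panel, and spills it. The last of these columns is kept, since it is the first column of the next panel.

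At most $b+1$ columns are present. Two more pebbles suffice: they hold two consecutive partial sums, or a coefficient of $R$ and a newly computed value. Column $j$ is loaded in each phase $p\le j/b$, except in phase $j/b$ when $j$ is a positive multiple of $b$. So column $0$ is loaded once, and column $j\ge1$ is loaded $\lceil j/b\rceil$ times. The total is $F(b)$.

\paragraph{Almost one more column} Fix $b$ and $0<\delta<1$. Load $b+1$ consecutive columns and keep them. For each earlier column in turn, read it row by row to accumulate the $b+1$ dot products, and retain $(1-\delta)M+O(1)$ of its entries. Then perform the updates, rereading the other entries one at a time. Finally, orthonormalize the block and move to the next one.

This uses $(b+2-\delta)M+b+O(1)$ pebbles and
\[
\frac{1+\delta}{b+1}\cdot\frac{MN^2}{2}+O(MN)
\]
loads. The coefficient is below $1/b$ when $\delta<1/b$. For $C<1$, choose $C/b<\delta<1/b$ and let $N\to\infty$. The schedule then fits in $(b+2-C/b)M$ pebbles, which proves the last claim of Theorem~\ref{thm:frac}.

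\subsection{Schedules for MGS with a small memory}
\label{app:small}

Step $k$ first completes column $k$, with $O(M)$ loads. For each $j>k$, it then performs the pending updates $SU[k-1,j,\cdot]$ and the reduction $SR[k,j,\cdot]$.

\paragraph{Streaming} To \emph{stream} a range of rows, take the columns $j$ in groups of $g=\lfloor(S-4)/2\rfloor$. Keep $R[k-1][j]$ and the running sum for each column of the group. In each row $i$, load $A[i][k-1]$ and $A[i][k]$, and then the entries of the group one at a time, applying $SU$ and $SR$ to each. This needs $2g+4$ pebbles. Streaming all rows at every step costs $(1+2/g+2/M)M\binom N2+O(MN)$ loads, which is the first upper bound of Theorem~\ref{thm:small}.

\paragraph{Beyond $4M/3$} It suffices to treat $4/3<\sigma\le2$. We ignore $O(1)$ pebbles and rounding, which is justified by decreasing $\sigma$ by $o(1)$. Suppose that at the start of step $k$, the last $zM$ rows have no pending update. We use two kinds of steps.
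\begin{itemize}
\item \emph{Ordinary step.} Put $z'=(\sigma+z)/3$ and stream the first $(1-z')M$ rows. On the last $z'M$ rows, keep column $k$ in memory, together with the $(z'-z)M$ entries of column $k-1$ that are still needed. Load these rows of each column $j$ in turn, complete its reduction, and apply $SU[k,j,\cdot]$ to them. This uses $(3z'-z)M=\sigma M$ pebbles, and replaces $z$ by $z'$.
\item \emph{Shortcut step}, available when $z>2-\sigma$. Put $x=\min(1/3,(\sigma+z-2)/2)$. Complete column $k+1$ too, with $O(M)$ loads. Keep in memory column $k$, the first $(1-z)M$ rows of column $k-1$, and the first $xM$ rows of column $k+1$. Read each column $j>k+1$ once, retaining its first $xM$ rows. When its reduction ends, apply $SU[k,j,\cdot]$ and $SR[k+1,j,\cdot]$ to these rows. This uses $(2-z+2x)M\le\sigma M$ pebbles.
\end{itemize}
Each step costs $(1+o(1))M$ loads per remaining column, plus $O(M)$. The step after a shortcut is ordinary with $z=0$. It skips the first $xM$ rows, which belong to its streamed part since $x\le1-\sigma/3$.

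Starting from $z=0$, $m$ ordinary steps give $z=\frac\sigma2(1-3^{-m})$. As $\sigma>4/3$, this exceeds $2-\sigma$ for some $m$. Alternating $m$ ordinary steps with one shortcut yields $c_\sigma=1-x/(m+1)<1$. For $\sigma=2$, we have $m=1$, $z=2/3$ and $x=1/3$, so $c_2=5/6$.

\subsection{Panel schedule for Householder A2V}
\label{app:hh}

Reserve one column and $O(1)$ scalars. Cut the columns greedily into panels whose reflectors, of $m_k+1$ words each, fit in the remaining memory. Every panel but the last has $\sum m_k\ge S-3M-O(1)$.

For a panel starting at column $l$, load rows $l,\dots,M-1$ of each column $j\ge l$ in turn. Apply the reflectors of the panel that are already known. If $j$ belongs to the panel, form its reflector and keep it; otherwise spill the column. This costs $(M-l)(N-l)$ loads, which is at most $m_kn_k$ for every $k$ in the previous panel. The total is at most
\[
MN+\frac{H}{S-3M-O(1)} .
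\]
Finally, $H\sim\int_0^N(M-k)^2(N-k)\,dk=\frac12M^2N^2-\frac13MN^3+\frac1{12}N^4$. So $H/S\gg MN$ when $S\ll MN$, which completes the proof of Theorem~\ref{thm:hh}.

\end{document}
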